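\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}

\newtheorem*{informal}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Competitive Equilibrium with Generic Budgets:\\ One Pricing Rule Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Babaioff, Nisan and Talgam-Cohen on Fisher markets with indivisible items and monotone preferences. It says that generic budgets guarantee a competitive equilibrium for up to three items, and for four items and two agents, but not for five items and two agents. The original proof checks a long list of price vectors, and a later one by Segal-Halevi solves sequential games by backward induction. We give a short proof that does neither. Apart from serial dictatorship, all our equilibria come from one pricing rule, which is verified once. For four items the rule handles every pair of unequal budgets. Non-existence for five items follows from one averaging inequality.
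\end{abstract}

\section{Introduction}

When indivisible items are sold for artificial currency, there may be no prices at which everyone buys a best affordable bundle and all items are sold. Two agents with equal budgets who want the same single item already show this. \citet{BNT19} asked whether such failures disappear once a measure-zero set of budgets is excluded, and answered the question for small markets. Our goal is a simple proof of their answer.

\paragraph{Motivation 1: Explaining existence.}
The most laborious part of their proof concerns four items and two agents. It splits the budgets into ranges, branches on the preferences of both agents, and arrives at more than a dozen price vectors, each needing its own check. One would like a single reason why an equilibrium exists.

\paragraph{Motivation 2: Fair division among unequals.}
If budgets represent entitlements, an equilibrium allocation gives every agent a generalized maximin share \citep{BNT21}. A simple construction of equilibria is therefore also a simple procedure for fair division.

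\subsection{Our model}

There is a set $M$ of $m$ items, and there are $n\ge2$ agents with budgets $b_1\ge\dots\ge b_n>0$. Agent $i$ ranks the bundles (subsets of $M$) by a complete and transitive relation $\succeq_i$, with strict part $\succ_i$. Preferences are \emph{monotone}: $S\supseteq T$ implies $S\succeq_i T$. Ties are allowed, and a preference without ties is called \emph{strict}. Items have prices $p_j\ge0$, and agent $i$ can \emph{afford} $S$ if $p(S)=\sum_{j\in S}p_j\le b_i$. We abbreviate $\{A,B\}$ to $AB$.

\begin{definition}[CE]
A \emph{competitive equilibrium} consists of prices and a partition $(S_1,\dots,S_n)$ of $M$ such that each agent $i$ can afford $S_i$, and $S_i\succeq_i T$ for every $T$ she can afford.
\end{definition}

\subsection{Our results}

\paragraph{General preferences.}
We give a self-contained proof of the following theorem of \citet{BNT19}.

\begin{informal}[Informal]
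For all monotone preferences, a CE exists if
\begin{itemize}
\item[(i)] $m\le3$ and the budgets are distinct; or
\item[(ii)] $m=4$, $n=2$ and $b_1\ne b_2$.
\end{itemize}
For $m=5$ and $n=2$, there are strict monotone preferences that admit no CE whenever $b_2\le b_1\le\frac43b_2$.
\end{informal}

The original statement of (ii) also excludes the ratios $b_1/b_2\in\{\frac32,3,4\}$, and its interval of non-existence is open. Our argument needs neither restriction.

The idea behind existence is to offer agent 1 a menu of bundles, one of which she must give to agent 2. The menu consists of the minimal bundles whose weight reaches a quota. Prices are proportional to weights, at a slightly higher rate for the items that agent 1 keeps. At these prices agent 1 cannot avoid giving up some menu bundle, and agent 2 can afford only the menu bundle she was given. The weights are chosen without looking at agent 1's preference, so the case analysis over her preference disappears. Three choices of weights settle four items for generic budgets, and two more cover the single ratio $b_1/b_2=2$.

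For non-existence we keep only the few comparisons that matter in the original example. We then argue directly about prices, without enumerating allocations or using Pareto optimality.

\paragraph{Leveled preferences.}
\citet{BNT19} also prove generic existence for two agents who always prefer more items to fewer. That proof is already short. We show that the result is the unit-weight case of the same rule.

\subsection{Additional related work}

The simplest earlier proof we know of is due to \citet{Seg20}. He attaches prices to the positions of a picking sequence, finds a subgame-perfect equilibrium of the resulting game, and shows that its outcome is a CE. His non-existence proofs go through fairness properties of equilibria. He also proves non-existence for four items and three agents, correcting the conference version of his paper, so (ii) does not extend to more agents. In our proof the game is replaced by a single choice from a menu, and no reduction to strict preferences is needed.

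Several ingredients come from earlier work. Our rule is a weighted version of the two-rate pricing that \citet{BNT19} use for leveled preferences. They also use serial dictatorship for three items, as we do. Our five-item market is a coarsening of theirs, and the threshold $\frac43$ comes from the same comparison of halves and thirds. For three items and $b_1>b_2+b_3$, our allocation is the outcome of the picking sequence ``1, 2, 1'' analyzed by \citet{Seg20}. Homogeneous weights come from the theory of weighted majority games \citep{vNM44}. Perturbing budgets to break ties goes back to \citet{Bud11}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the pricing rule. Section~\ref{sec:general} proves the theorem above, and Section~\ref{sec:leveled} treats leveled preferences.

\section{Preliminaries}
\label{sec:prelim}

Give each item $j$ a weight $w_j>0$. Let $w(S)=\sum_{j\in S}w_j$ and $W=w(M)$, and fix a \emph{quota} $0<q<W$. A bundle is \emph{heavy} if its weight is at least $q$, and \emph{light} otherwise. Let $\ell$ be the largest weight of a light bundle.

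\begin{definition}
The system $(w,q)$ is \emph{homogeneous} if every inclusion-minimal heavy bundle weighs exactly $q$. It \emph{fits} an agent if she weakly prefers every heavy bundle to every light one. Its \emph{range} is the open interval
\[
\Big(\frac{W-q}{q},\ \frac{W-q}{\ell}\Big),
\]
whose right end is $\infty$ if $\ell=0$.
\end{definition}

By monotonicity, to check fit it is enough to compare minimal heavy bundles with maximal light ones. The next lemma does not assume $b_1\ge b_2$, so it can also be applied with the agents exchanged.

\begin{lemma}[Pricing rule]
\label{lem:rule}
Consider two agents and a homogeneous system that fits agent 2 and has $b_1/b_2$ in its range. Among the minimal heavy bundles, let $R$ be one whose complement agent 1 likes best. Give $R$ to agent 2 and $M\setminus R$ to agent 1, and set
\[
p_j=\begin{cases}\alpha w_j & j\in R,\\ \beta w_j & j\notin R,\end{cases}
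\qquad\text{where}\quad \alpha=\frac{b_2}{q},\quad \beta=\frac{b_1}{W-q}.
\]
This is a CE.
\end{lemma}

\begin{proof}
Since $w(R)=q$, we have $p(R)=b_2$ and $p(M\setminus R)=b_1$. The range condition says that $\alpha<\beta$ and $\beta\ell<b_2$.

A heavy bundle $T\ne R$ contains an item outside $R$, by minimality of $R$. Hence $p(T)>\alpha w(T)\ge b_2$. So apart from $R$, agent 2 can afford only light bundles, and she weakly prefers $R$ to these.

If agent 1 can afford $T$, then $p(M\setminus T)\ge b_2>\beta\ell$. A light bundle costs at most $\beta\ell$, so $M\setminus T$ is heavy and contains a minimal heavy bundle $R'$. By monotonicity and the choice of $R$, we get $T\preceq_1 M\setminus R'\preceq_1 M\setminus R$.
\end{proof}

\section{General preferences}
\label{sec:general}

The two existence statements come first.

\begin{proposition}[Up to 3 items]
\label{pro:three}
Let $m\le3$, and put $b_3=0$ if $n=2$. Suppose that $b_1>b_2>b_3$, and that $b_3>b_4$ if $n\ge4$. Then a CE exists.\footnote{The corresponding proposition of \citet{BNT19} omits the genericity condition $b_3>b_4$, but it cannot be dropped. Take three items, budgets $(6,5,4,4)$, and agents who rank bundles by size. If some item costs at most $4$, all four agents must receive an item. Otherwise agents 3 and 4 can afford nothing and agents 1 and 2 at most one item each. Neither is possible in a CE.}
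\end{proposition}

\begin{proof}
In \emph{serial dictatorship}, agents $1,\dots,m$ in turn take a favorite remaining item, which is priced at the taker's budget. Nobody can afford an item taken by an agent of smaller index, so only bundles of two or more items could upset the equilibrium. If $m\le2$, nobody can afford such a bundle. So let $m=3$, and let $A$ be a favorite item of agent 1, the others being $B$ and $C$.
\begin{itemize}
\item \emph{$b_1<b_2+b_3$, or $b_1=b_2+b_3$ and $A\succeq_1BC$.} Use serial dictatorship, with agent 1 taking $A$. No pair is affordable, except that in the case of equality agent 1 can afford $BC$, which she does not strictly prefer to $A$.

\item \emph{$b_1>b_2+b_3$.} Choose $t$ with $b_3<t<\min\{b_2,\,b_1-b_2\}$. Give weight $t$ to a least favorite item of agent 2, and weight $q=b_1-t$ to each of the other two. Since $t<b_2<q$, this system is homogeneous, fits agent 2, and has $b_1/b_2$ in its range $(b_1/q,\,b_1/t)$. Lemma~\ref{lem:rule} gives a CE for agents 1 and 2 with prices $b_2,\,b_1-t,\,t$.

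\item \emph{$b_1=b_2+b_3$ and $BC\succ_1A$.} Agent 1 weakly prefers every pair to $A$, and hence to every single item. So unit weights with $q=2$ fit her, and their range $(\frac12,1)$ contains $b_2/b_1$. Lemma~\ref{lem:rule} with the agents exchanged gives a CE for agents 1 and 2 with prices $b_1/2,\,b_1/2,\,b_2$.
\end{itemize}
In the last two cases all prices exceed $b_3$, so the remaining agents can afford no item.
\end{proof}

\begin{proposition}[4 items]
\label{pro:four}
Let $m=4$ and $n=2$. If $b_1>b_2$ then a CE exists.
\end{proposition}

\begin{proof}
Let $r=b_1/b_2$. All preferences in this proof are those of agent 2. Name the items $A,B,C,D$ as follows. If $r>2$, let $D$ be a least favorite item. If $r\le2$, let $A$ be a favorite item, and let $CD$ be a least favorite among the three pairs that avoid $A$; then
\begin{equation}
\label{eq:names}
A\succeq B,C,D\qquad\text{and}\qquad BC,BD\succeq CD .
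\end{equation}
Choose weights for $(A,B,C,D)$ from the table. In row 1 take $k>1$ large enough that $r$ is in the range. In row 3 take $k=r/(r-1)>2$. Then $r-1=\frac1{k-1}$ lies strictly between $\frac1{k+1}$ and $\frac2k$, so again $r$ is in the range.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}clccllc@{}}
\toprule
 & Case & Weights & $q$ & Minimal heavy & Maximal light & Range\\
\midrule
1 & $r>2$ & $(k,k,k,1)$ & $k$ & $A,B,C$ & $D$ & $(2+\frac1k,\,2k+1)$\\
2 & $r<2$, $CD\succeq A$ & $(1,1,1,1)$ & $2$ & all pairs & single items & $(1,2)$\\
3 & $r<2$, $A\succ CD$ & $(k+1,k,1,1)$ & $k+1$ & $A,BC,BD$ & $B,CD$ & $(1+\frac1{k+1},\,1+\frac2k)$\\
\midrule
4 & $r=2$, $CD\succeq B$ & $(2,1,1,1)$ & $2$ & $A,BC,BD,CD$ & $B,C,D$ & $(\frac32,3)$\\
5 & $r=2$, $B\succ CD$ & $(3,3,1,1)$ & $3$ & $A,B$ & $CD$ & $(\frac53,\frac52)$\\
\bottomrule
\end{tabular}
\end{center}

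Each system is homogeneous and has $r$ in its range. The system in row 1 fits agent 2 by the choice of $D$. The others fit her by \eqref{eq:names} and monotonicity:
\begin{itemize}
\item Row 2: every pair contains $A$ or is at least as good as $CD\succeq A$, and $A$ is the best item.
\item Row 3: $A\succeq B,CD$, and $BC,BD\succeq B,CD$.
\item Row 4: $A\succeq B,C,D$, and $BC,BD\succeq CD\succeq B,C,D$.
\item Row 5: $A\succeq B\succ CD$.
\end{itemize}
Lemma~\ref{lem:rule} now gives a CE.
\end{proof}

For non-existence we use the following market.

\begin{example}[2 agents, 5 items]
\label{ex:five}
The items form two groups, $X=\{A,B\}$ and $Y=\{C,D,E\}$. A \emph{mixed pair} has one item from each group. The agents rank bundles by the monotone functions
\[
v_1(S)=\begin{cases}1 & S\supseteq X\text{ or }S\supseteq Y,\\ 0&\text{otherwise,}\end{cases}
\qquad
v_2(S)=\begin{cases}2 & S\text{ contains a mixed pair},\\ 1 & S=Y,\\ 0&\text{otherwise.}\end{cases}
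\]
\end{example}

\begin{theorem}[5 items]
\label{thm:five}
If $b_2\le b_1\le\frac43b_2$, the market of Example~\ref{ex:five} has no CE. This remains true when the ties are broken so that both preferences are strict and monotone.
\end{theorem}

\begin{proof}
Suppose there is a CE, and let $x=p(X)$ and $y=p(Y)$. All items are sold, so $x+y\le b_1+b_2\le2b_1$. Agent 1 can therefore afford one of the groups, and so her bundle contains a whole group. Consequently agent 2 holds no mixed pair, which means that she cannot afford one. Averaging the prices of the six mixed pairs gives
\[
b_2<\frac x2+\frac y3\le\frac x6+\frac{b_1+b_2}{3},
\qquad\text{so}\qquad x>4b_2-2b_1\ge b_1 .
\]
Thus the group held by agent 1 is $Y$, and agent 2's bundle has value $0$. But $y\le b_1+b_2-x<b_2$, so agent 2 can afford $Y$, which has value $1$. This is a contradiction.

To get strict monotone preferences, break ties in favor of larger bundles, and then arbitrarily. Tie-breaking preserves all strict comparisons, so a CE of the new market would be a CE of the old one.
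\end{proof}

\section{Leveled preferences}
\label{sec:leveled}

A preference is \emph{leveled} if $|S|>|T|$ implies $S\succ T$. Unit weights with an integer quota are homogeneous and fit every such preference.

\begin{theorem}
Consider two agents with leveled preferences, with $b_1>b_2$ and $b_1+b_2=1$. If $mb_1$ is not an integer, then a CE exists.\footnote{The condition $b_1\ne b_2$ is not listed in the statement of \citet{BNT19}. The case $m=1$, $b_1=b_2=\frac12$ shows that it is needed.}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:rule} remains valid if the right end of the range is replaced by $(W-\ell)/q$. That end served only to show that agent 1 cannot afford a bundle with a light complement. Such a bundle costs at least $\alpha(W-\ell)$, which exceeds $b_1$ under the new bound.

By Proposition~\ref{pro:three} we may assume $m\ge2$. Let $r=b_1/b_2$ and $k_i=\lfloor mb_i\rfloor$. Then $k_1+k_2=m-1$ and $k_1\ge1$. From $k_i<mb_i<k_i+1$ we get $k_1<r(k_2+1)$ and $rk_2<k_1+1$.

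If $rk_2<k_1$, use unit weights with $q=k_2+1$; their range $\big(\frac{k_1}{k_2+1},\frac{k_1}{k_2}\big)$ contains $r$. Otherwise $k_2\ge1$, and $r(k_2+1)>k_1+1$ because $r>1$. Exchange the agents and use unit weights with $q=k_1+1$; their modified range $\big(\frac{k_2}{k_1+1},\frac{k_2+1}{k_1+1}\big)$ contains $1/r$.
\end{proof}

\section{Summary}

The existence theorems of \citet{BNT19} for small markets and for leveled preferences rest on one principle. If a homogeneous system of weights fits one agent and the budget ratio lies in its range, then the other agent's best choice from the resulting menu is an equilibrium, whatever her monotone preference is. With four items and unequal budgets such a system always exists. With five items it need not, and one averaging step shows that there may be no equilibrium at all. It would be interesting to find other classes of preferences that admit such systems for generic budgets.

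\end{document}
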